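\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{GAPLESS AND MASSIVE PHASES OF THE S=1/2 XXZ CHAIN\\
WITH STAGGERED XY ANISOTROPY OF ARBITRARY STRENGTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the spin chain
$$
H=\sum_n\left\{[J-(-1)^n\delta]S^x_nS^x_{n+1}
+[J+(-1)^n\delta]S^y_nS^y_{n+1}+J\Delta S^z_nS^z_{n+1}\right\}
$$
is obtained at small $\Delta$ for all values of $\delta/J$. The chain is
equivalent to two interacting Majorana fermions with different velocities. We
derive the two-loop renormalization-group equations for an arbitrary velocity
ratio and integrate them in closed form. This gives the critical exponents of
the XY and spin nematic liquids to first order in $\Delta$, as explicit
functions of $\delta/J$.

A velocity mismatch strongly enhances the interaction. As a result, the two
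liquids do not meet at any small $\Delta\neq0$. They terminate at
$|\delta/J-1|\simeq\frac12\exp[-2\sqrt{\ln(1/|\Delta|)}]$, a distance larger
than any power of $\Delta$. Between them lie a spontaneously dimerized phase
and a fourfold degenerate magnetic phase, separated by an Ising transition at
$\delta/J=1+2\Delta/\pi+O(\Delta^2)$. In particular, the Kitaev-Heisenberg
chain is massive in the immediate vicinity of both Kitaev points.
\end{abstract}
\maketitle

\section{Introduction}

Spin chains with bond-dependent exchange have attracted much attention as
one-dimensional relatives of the Kitaev magnets. An early example is the XXZ
chain with staggered XY anisotropy,
\begin{equation}
H=\sum_n\left[J(S^x_nS^x_{n+1}+S^y_nS^y_{n+1})+J_zS^z_nS^z_{n+1}
-\delta(-1)^n(S^x_nS^x_{n+1}-S^y_nS^y_{n+1})\right],
\label{eq:H}
\end{equation}
with $J_z=J\Delta$, introduced by Nersesyan and Luther \cite{NL}. We take
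$J,\delta\geq0$. At $J_z=0$ the spectrum consists of two massless Majorana
fermions with velocities $|J\pm\delta|$. The ground state changes from an XY
liquid to a spin nematic (SN) liquid at $\delta=J$, where one band is flat and
the model is the Kitaev, or compass, chain \cite{BDO}. Using bosonization,
Nersesyan and Luther showed that both liquids survive a finite $J_z$ in the
limits $\delta\ll J$ and $\delta\gg J$. They left open the region
$\delta\sim J$ and the way one liquid turns into the other.

Later exact solutions \cite{BDO,ZY} do not include $J_z$. Work at finite $J_z$
has concentrated on the line $J_z=J-\delta$, which is the Kitaev-Heisenberg
chain \cite{Sela,Agr,YNA,Yang}. Near the antiferromagnetic Kitaev point,
numerical studies find liquid phases \cite{Agr}. Near the ferromagnetic one,
both a Luttinger liquid \cite{Sela} and magnetic order \cite{Agr} have been
reported. A more recent study \cite{Yang} finds a region there with central
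charge one and notes that it has no analytical explanation.

One may therefore ask how far the gapless phases extend, and what separates
them. In this paper we answer both questions at weak $J_z$.

In Sec.~II we pass to Majorana fermions, and in Sec.~III we derive their
renormalization-group (RG) equations. Flows of unequal velocities are known for
a Majorana fermion coupled to a boson \cite{Sitte,Alb}, and we follow
Ref.~\cite{Sitte} in organizing the solution around an RG invariant. In the
present problem the flow starts only at two loops.

In Sec.~IV we find the Luttinger parameter. Let
$\rho=\delta/J$, $\bar\Delta=J_z/J$ in the XY phase, and
$\rho=J/\delta$, $\bar\Delta=-J_z/\delta$ in the SN phase. Then, to first
order in $\bar\Delta$,
\begin{equation}
K=1-\frac{2\bar\Delta}{\pi}R(\rho),\qquad
R(\rho)=\exp\left[\frac12+\frac{1-\rho^2}{2\rho^2}\ln(1-\rho^2)
+\frac14\ln^2(1-\rho^2)\right].
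\label{eq:K}
\end{equation}
The function $R$ diverges at $\rho=1$ faster than any power, and this
divergence locates the boundaries of the liquids.

In Sec.~V we sum the leading logarithms of the velocity ratio and show that
both fermions become massive beyond these boundaries. In Sec.~VI we solve the
lattice model where the slow band is nearly flat, identify the two massive
phases and the transition between them, and apply the results to the
Kitaev-Heisenberg chain.

Our derivations are field-theoretical expansions in small parameters, which
are specified in each section. No mathematical rigor is claimed for them.

\section{Majorana Representation of the Model}

We use the two-chain form of the model \cite{NL,KNK}. Let
$\sigma^\alpha_n=2S^\alpha_n$. On even bonds define
$h_n=-\sigma^y_n\sigma^y_{n+1}$ and $k_n=-\sigma^x_n\sigma^x_{n+1}$; on odd
bonds interchange $x$ and $y$. Since $h_nk_n=-\sigma^z_n\sigma^z_{n+1}$,
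\begin{equation}
H=-\sum_n(ah_n+bk_n+ch_nk_n),\qquad
a=\frac{J+\delta}{4},\quad b=\frac{J-\delta}{4},\quad c=\frac{J_z}{4}.
\label{eq:hk}
\end{equation}
The Jordan-Wigner transformation gives $h_n=i\gamma_n\gamma_{n+1}$ and
$k_n=i\eta_n\eta_{n+1}$, where $\gamma_n$ and $\eta_n$ are two sets of
Majorana operators. The substitution $\eta_n\to(-1)^n\eta_n$ reverses the signs
of $b$ and $c$, and so maps the SN side onto the XY side. The same
substitution for $\gamma_n$ reverses $a$ and $c$.

In the free $\gamma$ chain $\langle h_n\rangle=2/\pi$. To first order in $c$,
the hopping amplitude of the $\eta$ chain is therefore
\begin{equation}
t=b+2c/\pi .
\label{eq:t}
\end{equation}
The fast and slow velocities are $v_+=J+\delta+O(J_z)$ and $v_-=4|t|$.
Expanding $\gamma_n\simeq\sqrt2[\chi_+\pm(-1)^n\bar\chi_+]$, and similarly
$\eta_n$, we obtain
$$
h_n\simeq 2/\pi+4(-1)^n\varepsilon_+,\qquad
k_n\simeq{\rm sgn}\,t\,[2/\pi+4(-1)^n\varepsilon_-],\qquad
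\varepsilon_\pm=i\chi_\pm\bar\chi_\pm .
$$
The Euclidean action is
\begin{equation}
S=\int d\tau dx\left\{\frac12\sum_\pm\left[
\chi_\pm(\partial_\tau+iv_\pm\partial_x)\chi_\pm
+\bar\chi_\pm(\partial_\tau-iv_\pm\partial_x)\bar\chi_\pm\right]
-U\varepsilon_+\varepsilon_-\right\},
\label{eq:S}
\end{equation}
with $U=4J_z\,{\rm sgn}\,t$.

No other relevant or marginal term is allowed. Mixed bilinears are excluded by
the separate symmetries $\gamma\to-\gamma$ and $\eta\to-\eta$. Reflection makes
the right and left velocities of each fermion equal. The masses
$\varepsilon_\pm$ are odd under the shift $n\to n+1$ in (\ref{eq:hk}), which
for the spins is a translation combined with a $\pi/2$ rotation about $\hat z$.

We shall use the notation
\begin{equation}
g=\frac{U}{2\pi\sqrt{v_+v_-}},\qquad W=\frac12\ln\frac{v_+}{v_-},\qquad
\lambda=\ln\cosh W,\qquad v=v_++v_- .
\end{equation}
With $z_\pm=v_\pm\tau+ix$, the free correlators are
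$\langle\chi_\pm\chi_\pm\rangle=1/(2\pi z_\pm)$ and
$\langle\varepsilon_\pm\varepsilon_\pm\rangle=1/(4\pi^2|z_\pm|^2)$. Over a
logarithmic interval of scales $l$, the susceptibility of $\varepsilon_\pm$ is
thus $l/(2\pi v_\pm)$. The interaction then mixes the two mass operators with
eigenvalues $\pm g$.

At $W=0$, Eq.~(\ref{eq:S}) is the Luttinger model. The Luttinger parameter $K$
is the dimension of the dimerization operator $\varepsilon_++\varepsilon_-$, so
$K=1-g+O(g^2)$. For $\delta=0$ this gives $K=1-2\Delta/\pi$, in agreement with
the exact value $\pi/[2(\pi-\arccos\Delta)]$ \cite{LP}.

\section{Renormalization at an Arbitrary Velocity Ratio}

The substitution $\bar\chi_-\to-\bar\chi_-$ reverses the sign of $U$. Hence
$dg/dl$ is odd in $g$ and $dW/dl$ is even, and both first appear at two loops.
We require the time differences between vertices to exceed a cutoff, and
integrate over $x$ without restriction, so that $\int d\tau/|\tau|=2l$.

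Consider first the self-energy. The product $\varepsilon_-(r)\varepsilon_-(0)$,
$r=(\tau,x)$, contains the term
$-(2\pi\bar z_-)^{-1}\chi_-(\tau\partial_\tau+x\partial_x)\chi_-$.
Contracting the two operators $\varepsilon_+$, we find that the kernel
$\partial_\tau+iv_-\partial_x$ receives the correction
\begin{equation}
\frac{U^2}{8\pi^3}\int d^2r\,
\frac{v_-\tau^2\partial_\tau+ix^2\partial_x}{|z_+|^2|z_-|^2}
=g^2l\left(\frac{v_-}{v}\,\partial_\tau+i\frac{v_+v_-}{v}\,\partial_x\right).
\end{equation}
Here we used $\int dx\,|z_+z_-|^{-2}=\pi/(v_+v_-v|\tau|^3)$ and
$\int dx\,x^2|z_+z_-|^{-2}=\pi/(v|\tau|)$. The result for the fast fermion
follows by interchanging the velocities. The velocities and the wave-function
factors $Z_\pm$ therefore obey
\begin{equation}
\frac{d\ln v_\pm}{dl}=\mp g^2\tanh W,\qquad
\frac{d\ln(Z_+Z_-)}{dl}=g^2 .
\label{eq:vZ}
\end{equation}
The product $v_+v_-$ is not renormalized.

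We turn to the vertex. By Wick's theorem, three operators $\varepsilon$ of one
species fuse into a single $\varepsilon$ with the coefficient
$$
\frac{1}{4\pi^2}\left|\frac1{z_{12}}+\frac1{z_{23}}+\frac1{z_{31}}\right|^2
=\frac{1}{4\pi^2}(A_{12}+A_{23}+A_{31}+B_1+B_2+B_3).
$$
Here $A_{ij}=|z_{ij}|^{-2}$ is a closed bubble, and
$B_2=2\,{\rm Re}\,(z_{12}\bar z_{23})^{-1}$ is an open line with middle vertex
2. The terms $B_1$ and $B_3$ follow by cyclic permutation.

The third-order vertex is $U^3/6$ times the integrated product of two such
coefficients. Of the 36 terms, the three of type $A^+_{12}A^-_{12}$ are
disconnected, and the twelve of type $A^\pm_{12}B^\mp_2$ are corrections to the
external legs. The remaining 21 give
\begin{equation}
\frac{U_{\rm eff}}{U}-1=\frac{U^2}{16\pi^4}\int d^2r_1d^2r_3
\left[A^+_{12}A^-_{23}+\frac12(A^+_{13}B^-_2+A^-_{13}B^+_2)
+\frac12B^+_2B^-_2+B^+_2B^-_3\right].
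\label{eq:vert}
\end{equation}
All spatial integrals follow from
\begin{equation}
\frac1{z_\pm}={\rm sgn}\,\tau\int_0^\infty dk\,
e^{-k(v_\pm|\tau|+ix\,{\rm sgn}\,\tau)} .
\label{eq:FT}
\end{equation}
We sum over the six time orderings and call the two successive time intervals
$s$ and $s'$. The integration domain is symmetric in $s$ and $s'$, so they may
be interchanged in any term.

1) The first term of (\ref{eq:vert}) gives
$\pi^2/(v_+v_-|\tau_{12}\tau_{23}|)$. The sum of $1/|\tau_{12}\tau_{23}|$ over
orderings is $4/(ss')$. Hence
$$
I_1=\frac{4\pi^2}{v_+v_-ss'} .
$$

2) The integral of $A^+_{13}B^-_2$ vanishes unless vertex 2 is the earliest or
the latest. In these four orderings it equals
$-4\pi^2/\{v_+|\tau_{13}|[v_+|\tau_{13}|+v_-(|\tau_{12}|+|\tau_{23}|)]\}$.
Taking $s'=|\tau_{13}|$, we get
$$
I_2=-8\pi^2\sum_\pm\frac{1}{v_\pm s'(vs'+2v_\mp s)} .
$$

3) In the third term we use $\int dx/(z_+z_-)=0$ and
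$\int dx/(z_+\bar z_-)=2\pi/(v|\tau|)$. Then
$$
I_3=\frac{16\pi^2}{v^2ss'} .
$$

4) The last term is the sum of
$2\,{\rm Re}\,(z^+_{12}\bar z^+_{23}z^-_{23}\bar z^-_{31})^{-1}$ and
$2\,{\rm Re}\,(z^+_{12}\bar z^+_{23}\bar z^-_{23}z^-_{31})^{-1}$. The same
momentum $Q$ passes through the three sides of the triangle.

The first part contributes only when vertex 1 is the earliest or the latest.
The side 23 then has the Fourier transform
$e^{-v_*|Q\tau_{23}|}/(v|\tau_{23}|)$, where $v_*=v_-$ if vertex 2 is in the
middle and $v_*=v_+$ otherwise. The second part contributes only when vertex 1
is in the middle, and the two momenta on the side 23 are then integrated
independently. The two parts give
$$
I_4=-16\pi^2\sum_\pm\frac{1}{vs'(vs+2v_\pm s')},\qquad
I_5=\frac{16\pi^2}{(vs+2v_-s')(2v_+s+vs')} .
$$

We now replace $1/(ss')$ by the equivalent expression $2/[s'(s+s')]$. The
singularities at $s'\to0$ cancel in $I_1+I_2$ and in $I_3+I_4$. Put
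$s'=\zeta s$. The integral over $s$ gives $l$, and the integral over $\zeta$
follows from
$\int_0^\infty d\zeta\,\zeta^{-1}[(1+\zeta)^{-1}-(1+\alpha\zeta)^{-1}]
=\ln\alpha$. Since $\ln(v^2/4v_+v_-)=2\lambda$,
$$
\int(I_1+I_2)=\frac{8\pi^2\lambda l}{v_+v_-},\qquad
\int(I_3+I_4)=-\frac{32\pi^2\lambda l}{v^2},\qquad
\int I_5=\frac{32\pi^2\lambda l}{(v_+-v_-)^2}.
$$
Inserting these in (\ref{eq:vert}) and dividing by $Z_+Z_-$, we arrive at
\begin{equation}
\frac{dg}{dl}=g^3\left[2\lambda\left(\tanh^2W+\frac{1}{\sinh^2W}\right)-1\right],
\qquad
\frac{dW}{dl}=-g^2\tanh W .
\label{eq:RG}
\end{equation}

At $W=0$ the bracket vanishes, as it must on the Luttinger fixed line. A small
$W$ decays with the exponent $g^2\simeq K+K^{-1}-2$, which is the result of
Ref.~\cite{NL}. At large $W$, however, $dg/dl\simeq2Wg^3$, and the interaction
grows for either sign.

Equations (\ref{eq:RG}) have the first integral
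\begin{equation}
{\cal G}=g\,e^{\Phi(W)},\qquad
\Phi(W)=\lambda^2-\lambda\coth^2W+\frac12 .
\label{eq:inv}
\end{equation}
Indeed, $d\lambda/dW=\tanh W$, so $\Phi'(W)\tanh W$ equals the bracket in
(\ref{eq:RG}). Since $\Phi(0)=0$, the invariant ${\cal G}$ is the value of the
coupling at which the trajectory ends on the fixed line.

We shall need the size of the higher orders at large $W$. Take a vacuum diagram
with $n$ vertices and $n_\pm\leq n/2$ closed loops of the two species. Let the
ratio of frequency to momentum transferred between loops be $w$, with
$v_-\leq w\leq v_+$. Up to logarithms, a fast loop with $j$ vertices scales as
$v_+^{1-j}$ and a slow one as $w^{2-j}/v_-$. Each of the remaining
$n-n_+-n_-+1$ integrations gives a factor $w$. The diagram is then of order
$$
w\,g^n\,(w/v_+)^{n/2-n_+}(v_-/w)^{n/2-n_-}.
$$
Thus no positive power of $v_+/v_-$ appears when the expansion is written in
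terms of $g$. The higher coefficients grow only as powers of $W$. The leading
ones form a series in $gW$, which is summed in Sec.~V.

\section{Luttinger-Liquid Phases and Their Boundaries}

At $|J-\delta|\gg|J_z|$ the initial values are $\tanh W=\rho$ and
$g=2\bar\Delta/(\pi\sqrt{1-\rho^2})$. Therefore
$\lambda=-\frac12\ln(1-\rho^2)$, and (\ref{eq:inv}) becomes
\begin{equation}
{\cal G}=\frac{2\bar\Delta}{\pi}R(\rho),
\label{eq:G}
\end{equation}
with $R$ defined in (\ref{eq:K}). If $|{\cal G}|\ll1$, the coupling stays weak
along the whole trajectory and the velocities merge. The ground state is a
Luttinger liquid with $K=1-{\cal G}$, which is Eq.~(\ref{eq:K}). In the XY
phase the staggered correlations decay as
$$
\langle S^x_0S^x_r\rangle\sim(-1)^rr^{-1/(2K)},\qquad
\langle S^z_0S^z_r\rangle_{\rm stag}\sim(-1)^rr^{-2K}.
$$
The same exponents hold in the SN phase, where the transverse correlations have
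period four \cite{NL}.

By (\ref{eq:vZ}), the common velocity is the geometric mean
$u=\sqrt{|J^2-\delta^2|}$. The specific heat at the lowest temperatures is
$\pi T/(3u)$, whereas at $J_z=0$ it is $(\pi T/6)(v_+^{-1}+v_-^{-1})$. The
limits $T\to0$ and $J_z\to0$ do not commute.

At small $\rho$, Eq.~(\ref{eq:K}) gives $R=1+\rho^2/4$. This coefficient can be
checked without fermionic diagrams. In the bosonized theory \cite{NL}, with
unit velocity, the perturbation is
$$
\frac{\rho}{2\pi}\left[\cos(p\phi+\bar p\bar\phi)
+\cos(\bar p\phi+p\bar\phi)\right],
\qquad p,\bar p=K^{1/2}\pm K^{-1/2},
$$
where $\langle\phi\phi\rangle=-\ln z$ and $K$ is the bare parameter. In second
order it adds $\kappa\int\partial\phi\,\bar\partial\bar\phi$ to the action,
with
$$
\kappa=\frac{\rho^2p\bar p}{8\pi^2}\int d\tau dx\,
z^{-3-\bar p^2}\bar z^{\,1-\bar p^2}.
$$
For small $\bar p$ the $x$ integral is
$-\pi\bar p^2/(2|\tau|^{1+2\bar p^2})$, so the double integral is $-\pi/2$. The
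dimension $K+K^{-1}\simeq2+g^2$ of the cosines is shifted by
$-2\pi\kappa p\bar p=\rho^2g^2/2$, where $g=2\Delta/\pi$. Hence $g$ is
multiplied by $1+\rho^2/4$, in agreement with (\ref{eq:K}).

Let us now approach the line $\delta=J$. Send $\Delta\to0$ and $\rho\to1$ with
${\cal G}$ fixed. The initial points then recede along a single trajectory,
$g={\cal G}e^{-\Phi(W)}$, where $\Phi\simeq W^2$ at large $W$. By the estimate
at the end of Sec.~III, each higher order adds to $d\ln{\cal G}/dW$ a power of
$W$ multiplied by $g^2={\cal G}^2e^{-2\Phi}$ or a higher power of $g$. These
corrections are integrable at large $W$. In this limit the phase of the system
therefore depends on ${\cal G}$ alone. Reversing the sign of $U$ shows that the
presence of a gap depends only on $|{\cal G}|$.

The system is gapless at $|{\cal G}|\ll1$, and we show in the next section that
it is massive at $|{\cal G}|\gg1$. The liquids must then end at
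$|{\cal G}|={\cal G}_c$, a constant independent of $\Delta$. At $\rho\to1$,
Eq.~(\ref{eq:G}) gives $|{\cal G}|=(2\sqrt e/\pi)|\Delta|e^{\lambda^2}$. The
boundary is thus at $\lambda^2=\ln(1/|\Delta|)+O(1)$. Since
$1-\rho^2=e^{-2\lambda}$,
\begin{equation}
\left|\frac{\delta_c}{J}-1\right|
=\frac12\exp\left[-2\sqrt{\ln(1/|\Delta|)}\right]
\left[1+O\left(\frac{1}{\sqrt{\ln(1/|\Delta|)}}\right)\right].
\label{eq:bound}
\end{equation}
This holds for both liquids and both signs of $\Delta$. The unknown constant
${\cal G}_c$ enters only the correction term, so the prefactor $1/2$ is
asymptotically exact.

The fixed line loses stability at $K=1/2$ and $K=2$, where the Umklapp operator
or its dual becomes relevant \cite{NL}. We therefore expect
Kosterlitz-Thouless transitions at (\ref{eq:bound}). Our expansions do not
control the range $|{\cal G}|\sim1$ and do not establish the order of these
transitions. Any transition in that range obeys (\ref{eq:bound}).

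\section{Mass Generation at a Large Velocity Ratio}

If $|{\cal G}|\gg1$, the product $|g|W$ reaches unity at
$W\simeq\sqrt{\ln|{\cal G}|}\gg1$, while $g$ is still small. We may then sum
all powers of $gW$, using $1/W$ as the small parameter. The flow of the
velocities is negligible to this accuracy. The method is a momentum-resolved
version of the two-cutoff scaling used for retarded interactions
\cite{CB,ZKL}.

Introduce an energy cutoff $v_+e^{-l}$. Fast modes at the cutoff have momentum
$e^{-l}$. Slow modes have the much larger momentum $e^{-y_0}$, where
$y_0=l-2W$, and they enter only when $y_0>0$.

Eliminating fast modes produces an attraction
$-\frac12\int V(q)|\varepsilon_-(q)|^2dq/2\pi$ at $|q|<e^{-l}$. This is
nonlocal on the scale of the remaining slow modes, so the Pauli principle does
not remove it. The corresponding term $\varepsilon_+^2$, produced by slow
modes, is local and vanishes. Mixed pairs have $v$ in the denominator, and
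their contribution is smaller by $e^{-2W}$.

Write $V(q)=2\pi v_-F(y)$ with $y=-\ln|q|$, and denote the running value of
$|g|$ by $G$. A slow pair at the cutoff couples to $\varepsilon_-(q)$ through
the direct amplitude minus the exchange amplitude, $F(y)-F(y_0)$. Second-order
perturbation theory in each shell gives, for $y>y_0$,
\begin{equation}
\frac{\partial F(y)}{\partial l}=G^2\theta(y-l)+[F(y)-F(y_0)]^2\theta(y_0),
\qquad
\frac{dG}{dl}=GP\,\theta(y_0),
\label{eq:LL}
\end{equation}
where $P=F(\infty)-F(y_0)$. Initially $F=0$ and $G=|g|$. When $l,y$ are
measured in units of $W$ and $F,G$ in units of $1/W$, the only parameter left
is $|g|W$.

These equations have no fixed point. The function $F$ is nondecreasing in $y$
and constant for $y>l$. For $y<l$, the difference $F(\infty)-F(y)$ therefore
grows at a rate of at least $G^2$, which gives
\begin{equation}
P\geq Q\equiv\int_{l-2W}^{l}G^2dl'\geq2Wg^2 .
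\label{eq:PQ}
\end{equation}
Hence $G$ grows at least exponentially. For $l>4W$ it follows that
$\nu G^2\leq dQ/dl\leq G^2$, with $\nu=1-e^{-8W^2g^2}$. Then
$dG^2/dl\geq2QG^2\geq dQ^2/dl$, so $dQ/dl\geq\nu(Q^2-{\rm const})$. The flow
thus diverges at a finite scale $l_*$.

For $GW\ll1$ one has $P=2WG^2$. This reproduces the large-$W$ limit of
(\ref{eq:RG}) and gives a further check on the two-loop calculation. If
initially $|g|W\ll1$, most of the flow is spent in this regime, and
$l_*\simeq1/(4Wg^2)$.

The divergence is in the channel of zero momentum transfer, so we look for a
state with uniform masses $M_\pm$. Both masses are produced by the average
$\langle\varepsilon_-\rangle$, through $U$ and $V$ respectively. Their ratio is
$|M_+/M_-|\sim|U|/V\sim e^W$, up to powers of $W$. If the fast modes freeze at
$l=l_+$, so that $|M_+|\sim v_+e^{-l_+}$, the slow ones freeze at $y_0=l_+-W$.

For $l>l_+$ the source $G^2$ in (\ref{eq:LL}) is absent, and only the ladder
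equation for the slow fermion remains. The gap equation states that
$F(\infty)$ has its pole exactly at $y_0=l_+-W$. Suppose $g^2W\ll1$; the other
case is treated in Sec.~VI. At $l_+=W$ no slow modes have been eliminated by
that point, and the pole lies later. At $l_+\to l_*$ the pole lies earlier, at
$y_0=l_*-2W$. By continuity the gap equation has a solution with $l_+<l_*$,
where $G$ is still small.

This solution is stable against fluctuations. For $l>l_+$ the functions $F(y)$
obey one and the same Riccati equation, with initial values that increase
strictly up to $y=l_+$. Only the transfers $y\geq l_+$ become singular at the
pole. The singular interaction therefore has a range $e^{l_+}$, which exceeds
the correlation length of the slow fermion by the factor $e^W$. This is the
long-range limit in which the Hartree decoupling applies \cite{LebP}.

Both fermions thus acquire masses spontaneously, with
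${\rm sgn}(M_+M_-)={\rm sgn}\,g$. For $|g|W\ll1$ we have $l_+=l_*-O(W)$, so
\begin{equation}
\ln\frac{v_+}{|M_\pm|}\simeq\frac{1}{4Wg^2}
=\frac{\pi^2v_+v_-}{8J_z^2\ln(v_+/v_-)} .
\label{eq:gap1}
\end{equation}
For $|g|W\gg1$ the fast modes freeze at $l_+\simeq W$, where
$F(\infty)=g^2W$. The ladder then gives
\begin{equation}
\ln\frac{v_-}{|M_-|}\simeq\frac{1}{g^2W}.
\label{eq:gap2}
\end{equation}

\section{Dimerized and Magnetic Phases near the Kitaev Line}

When $g^2W$ reaches unity, the slow mass becomes comparable to the slow
bandwidth, and we must return to the lattice. Write (\ref{eq:hk}) as
\begin{equation}
H=-\sum_n\left[ah_n+tk_n+c(h_n-2/\pi)k_n\right].
\end{equation}
The small parameter is now $1/L$, where $L=\ln(a/|c|)$.

A free Majorana chain with hopping amplitudes $\alpha+(-1)^n\mu$ has the gap
$4\min(|\alpha|,|\mu|)$ and the energy per site
\begin{equation}
e(\alpha,\mu)=-\frac2\pi\int_0^{\pi/2}dp\,
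\sqrt{\alpha^2\sin^2p+\mu^2\cos^2p}.
\end{equation}
Suppose $\langle k_n\rangle$ has a staggered part $(-1)^nm$. The fast chain
then gains the Peierls energy
$$
e(a,cm)-e(a,0)\simeq-\frac12\Lambda m^2,\qquad
\Lambda=\frac{2c^2L}{\pi a}.
$$
In turn, the slow chain has the hopping amplitudes $t+(-1)^n\mu$, with
$\mu=\Lambda m$. Minimizing $e(t,\mu)+\mu^2/(2\Lambda)$, we find
\begin{equation}
1=\frac{2\Lambda}{\pi}\int_0^{\pi/2}
\frac{\cos^2p\,dp}{\sqrt{t^2\sin^2p+\mu^2\cos^2p}} .
\label{eq:gapeq}
\end{equation}
The right-hand side decreases from infinity to zero as $|\mu|$ grows. For every
$t$ there is thus exactly one pair of minima $\pm\mu$, and they depend
continuously on $t$. At $t=0$, $|m|=2/\pi$. At $|t|\gg\Lambda$,
$\ln|t/\mu|\simeq\pi|t|/(2\Lambda)$. This matches (\ref{eq:gap2}), since
$W\simeq L$ in the region of overlap.

To estimate the corrections at $|t|\lesssim\Lambda$, note that the fast chain
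mediates between the operators $k_n$ an interaction with the Fourier transform
$$
\frac{2c^2}{\pi a}\left[\min\left(L,\ln\frac{1}{|q-\pi|}\right)+O(1)\right].
$$
The Hartree terms contain its value $\Lambda$ at $q=\pi$. Every other diagram
contains an integral of it over $q$, which is $O(c^2/a)$. The higher cumulants
of $h_n$, cut off by the fast gap, also contribute $O(c^2/a)$. All corrections
are therefore of relative order $1/L$. A kink in $m$ costs an energy of order
$|c|\gg\Lambda$, so kinks do not proliferate.

We can now identify the phases. Take $m>0$. The stronger bonds of the fast
chain are the even ones if $c>0$. The stronger bonds of the slow chain are the
even ones if $t>0$. In each chain the weaker bonds can be switched off without
closing the gap. There are two cases.

1) If $ct>0$, the strong bonds coincide. Both $\sigma^x_n\sigma^x_{n+1}$ and
$\sigma^y_n\sigma^y_{n+1}$ are fixed on every second bond, which selects a
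unique state of each pair of spins. The phase is dimerized and nonmagnetic. Its
two ground states correspond to the two signs of $m$.

2) If $ct<0$, the strong bonds alternate. The operators $h_n$ on even bonds and
$k_n$ on odd bonds are all of the form $-\sigma^y_n\sigma^y_{n+1}$, so the
spins order along $\hat y$. For the opposite sign of $m$ they order along
$\hat x$, and there are four ground states in all. Since $h_n=1$ and
$k_n={\rm sgn}\,t$ on the strong bonds, the order is N\'eel for $t>0$ and
$\uparrow\uparrow\downarrow\downarrow$ for $t<0$.

The second case reproduces the ordering patterns found in Ref.~\cite{NL} at
$\bar\Delta<-1/\sqrt2$. Here they occur at arbitrarily small $\Delta$. As
${\rm sgn}\,g={\rm sgn}(ct)$, the same classification applies to the massive
states of Sec.~V.

At $t=0$ the slow chain has the amplitudes $\pm\mu$ and is gapless, while the
fast chain keeps the gap $4|cm|=2|J_z|/\pi$. A single massless Majorana fermion
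has no marginal interaction, so this is an Ising transition. The corrections
estimated above shift it by $O(c^2/a)$ in $t$. By (\ref{eq:t}), it lies at
\begin{equation}
\frac{\delta_I}{J}=1+\frac{2\Delta}{\pi}+O(\Delta^2).
\label{eq:Ising}
\end{equation}
The velocity of the critical fermion is $4|\mu|=(2/\pi^2)J\Delta^2L$. The
translational order is large on this line: from
$S^z_nS^z_{n+1}=-h_nk_n/4$ we obtain
\begin{equation}
\langle S^z_nS^z_{n+1}\rangle\to\pm\frac{(-1)^n}{\pi^2}\qquad(\Delta\to0).
\label{eq:dim}
\end{equation}

On increasing $\delta$ at small fixed $\Delta$, the chain therefore passes
through the phases
\begin{equation}
\begin{array}{ll}
\Delta>0:\quad&\mbox{XY liquid}\ \to\ \mbox{dimerized}\ \to\
\uparrow\uparrow\downarrow\downarrow\ \to\ \mbox{SN liquid},\\
\Delta<0:\quad&\mbox{XY liquid}\ \to\ \mbox{N\'eel}\ \to\
\mbox{dimerized}\ \to\ \mbox{SN liquid}.
\end{array}
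\end{equation}
The outer boundaries are given by (\ref{eq:bound}) and the middle one by
(\ref{eq:Ising}).

Finally, consider the Kitaev-Heisenberg chain, with Kitaev coupling $J_K$ and
Heisenberg coupling $J_H$. It corresponds to $4a=J_K+J_H$ and $4b=4c=J_H$. For
$J_K<0$ we first reverse the signs of $a$ and $c$. At $|J_H|\ll|J_K|$,
Eq.~(\ref{eq:t}) gives
$$
v_+\simeq|J_K|,\qquad v_-\simeq(1\pm2/\pi)|J_H|,\qquad {\rm sgn}\,g=\pm1,
$$
where $\pm$ is the sign of $J_K$. As $J_H\to0$, we have $g^2\sim|J_H/J_K|$ and
$W\simeq\frac12\ln|J_K/J_H|$. Thus $gW\to0$, while $|{\cal G}|\to\infty$. The
chain is massive on both sides of each Kitaev point, and (\ref{eq:gap1}) gives
\begin{equation}
\ln\left|\frac{J_K}{M}\right|\simeq
\frac{\pi(\pi\pm2)}{8}\,\frac{|J_K/J_H|}{\ln|J_K/J_H|}.
\label{eq:KH}
\end{equation}
Near the antiferromagnetic point it is dimerized. Near the ferromagnetic point
it orders along $\hat x$ or $\hat y$, as $\uparrow\uparrow\downarrow\downarrow$
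for $J_H>0$ and ferromagnetically for $J_H<0$.

The correlation length corresponding to (\ref{eq:KH}) is exponentially large.
A shorter chain behaves as two weakly interacting massless Majorana fermions,
with total central charge one. This accounts for the gapless behavior seen
numerically close to the Kitaev points \cite{Sela,Agr,Yang}. Our asymptotic
result does not exclude a true Luttinger liquid at intermediate $J_H/J_K$.

\section{Conclusions}

We have extended the theory of the gapless phases of the chain (\ref{eq:H})
from the limits $\delta\ll J$ and $\delta\gg J$ to all $\delta/J$, at weak
$J_z$. The exponents of both liquids, and their boundaries, are governed by the
invariant (\ref{eq:inv}). The interaction draws the two Majorana velocities
together, but their difference also makes the interaction grow. When the
velocity ratio exceeds approximately $4\exp[2\sqrt{\ln(1/|\Delta|)}]$, masses
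appear before the velocities can merge. The level crossing of the free model
then splits into two massive phases with an Ising line between them.

The constant ${\cal G}_c$, the order of the transitions out of the liquids, and
the continuation of the phase boundaries to $|\Delta|\sim1$ remain to be
determined. The boundaries (\ref{eq:bound}) involve exponentially long
crossover lengths and will be hard to observe numerically. The most accessible
test is on the line (\ref{eq:Ising}), where the order (\ref{eq:dim}) is large
and the fast gap is linear in $J_z$.

\end{document}
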